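\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hp}{H_{\parallel}}
\newcommand{\ket}[1]{|{\bf #1}\rangle}
\newcommand{\bra}[1]{\langle{\bf #1}|}
\begin{document}

\begin{center}
{\Large\bf Particle and antiparticle masses\\[2mm]
in the exact effective Hamiltonian\\[2mm]
for neutral meson complexes.}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}
\noindent PACS numbers: 03.65.Ca, 11.30.Er, 14.40.Df.

\begin{abstract}
The diagonal elements $h_{11}(t)$, $h_{22}(t)$ of the exact effective
Hamiltonian of a particle--antiparticle pair are studied for any total
Hamiltonian bounded from below and any initial states of finite energy
spread. It has been asserted that CPT invariance together with CP
violation forces $\re h_{11}(t)\neq\re h_{22}(t)$ for all $t>0$. We
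give a decaying system for which this fails at every $t$. We then prove
the following alternative, with no assumption on CPT or on the strength
of the interaction. Either the complex has an exact CP symmetry and
$h_{11}\equiv h_{22}$, or, for all but countably many values of the
bare mass, $\re h_{11}(t)\neq\re h_{22}(t)$ for almost every $t$.
Neither the exceptional masses nor the exceptional times can be
dispensed with. For CPT--invariant systems the same holds for the
imaginary parts, and if the form factors fall off exponentially there
is at most one exceptional mass. The size of $h_{11}-h_{22}$ in the
region of exponential decay is found with an error bound.
\end{abstract}

\section{Introduction.}

Tests of CPT invariance with neutral mesons are analysed by means of
the equation ($\hbar=c=1$)
\begin{equation}
i\frac{\partial}{\partial t}|\psi;t\rangle_{\parallel}
=\Hp|\psi;t\rangle_{\parallel}.
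\end{equation}
It holds in the subspace ${\cal H}_{\parallel}$ of the state space
$\cal H$ spanned by orthonormal particle and antiparticle states
$\ket1$, $\ket2$. With $h_{jk}=\bra j\Hp\ket k$, one reads
$\re h_{jj}$ as masses and $-2\im h_{jj}$ as widths. In the
Lee--Oehme--Yang (LOY) approximation \cite{loy}, CPT invariance of the
total Hamiltonian $H$ makes
\begin{equation}
\Delta\stackrel{\rm def}{=}h_{11}-h_{22}
\end{equation}
vanish. The exact $\Hp$ depends on time and behaves differently.

Urbanowski \cite{u98} concluded that for unstable states CPT invariance
implies $\re\Delta(t)\neq0$ for $t>0$. He later showed \cite{u02} that
in a CPT--invariant system $\Delta\equiv0$ holds exactly when the two
transition amplitudes have a constant ratio. By Khalfin's theorem
\cite{khalfin}, such a ratio has modulus one. This excludes
$\Delta\equiv0$ when the two transition probabilities differ (see also
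\cite{uj,u07}), but it says nothing about $\re\Delta$ separately.

The assertion about the real part was repeated in \cite{u02b}, with CP
violation added as a hypothesis. The argument in \cite{u98,u02b} infers
from the nonvanishing of an operator that the real part of one of its
matrix elements is nonzero. This step is not valid, and we shall see
that the assertion is false. The possibility that CPT violation and CP
violation compensate, so that $\Delta\equiv0$, was left open in
\cite[Conclusion 2]{u07}.

The purpose of this paper is to determine when the two masses are
equal. The main result, Theorem~\ref{main}, shows that outside a
countable set of bare masses their equality is equivalent to an exact
CP symmetry, whether CPT holds or not. The method is to continue
$\Delta$ analytically in the bare mass at fixed time. Sections 2 and 3
prepare the proof, which is given in Section 4. Section 5 contains
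sharper results for CPT--invariant systems and the counterexamples. Two
calculations are placed in the Appendices.

\section{Preliminaries.}

\subsection{The exact $\Hp$.}

Our standing assumptions are that \emph{$H$ is selfadjoint and bounded
from below, and $\ket1,\ket2$ lie in its domain.} Let $P$ project onto
${\cal H}_{\parallel}$, and let $Q=I-P$. Put
\[
V=QHP,\qquad m=\tfrac12(H_{11}+H_{22}),\qquad X=PHP-mP .
\]
Then $V$ is bounded, $X$ is a traceless hermitian $2\times2$ matrix,
and $QHQ$ is selfadjoint and bounded from below. We call $m$ the bare
mass. The given $H$ is the member with $\lambda=1$ of the family
\begin{equation}
H(m,\lambda)=mP+QHQ+\lambda(X+V+V^{+}),\label{family}
\end{equation}
in which $X$, $V$ and $QHQ$ are held fixed. For real $m,\lambda$ every
member satisfies the standing assumptions.

Let $U(t)=e^{-itH(m,\lambda)}$. Let $A(t)$ be the $2\times2$ matrix of
$PU(t)P$, and let $B(t)=e^{imt}A(t)$. The exact effective Hamiltonian
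is \cite{hm,u98}
\[
\Hp(t)=i\dot AA^{-1}=m+i\dot BB^{-1},
\]
wherever the inverse exists. Hence
\begin{equation}
\Delta=\frac{w}{d},\qquad d=\det B,\qquad w=w_{\rm d}+w_{\rm o},
\label{wd}
\end{equation}
where
\[
w_{\rm d}=i(\dot B_{11}B_{22}-B_{11}\dot B_{22}),\qquad
w_{\rm o}=i(B_{12}\dot B_{21}-\dot B_{12}B_{21}).
\]
From $B(-t)=B(t)^{+}$ one finds, for real $m,\lambda$,
\begin{equation}
d(-t)=\overline{d(t)},\qquad
w_{\rm d}(-t)=\overline{w_{\rm d}(t)},\qquad
w_{\rm o}(-t)=-\overline{w_{\rm o}(t)}.\label{parity}
\end{equation}

Eliminating $QU(t)P$ from the Schr\"odinger equation gives the
Kr\'olikowski--Rzewuski equation \cite{kr},
\begin{equation}
\dot B=-i\lambda XB-\lambda^{2}\,k*B,\qquad B(0)=1.\label{KR}
\end{equation}
Here $(f*g)(t)=\int_0^tf(u)g(t-u)\,du$ and
\[
k(t)=e^{imt}K(t),\qquad K(t)=V^{+}e^{-itQHQ}V=K(-t)^{+}.
\]
The iteration series of (\ref{KR}) converges uniformly for bounded
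$t\geq0$ and bounded \emph{complex} $m,\lambda$. Thus $B$, $\dot B$,
$w$ and $d$ are jointly continuous, and are entire in $(m,\lambda)$ at
fixed $t$. For real $m,\lambda$ and $\im z>0$ the Laplace transform of
(\ref{KR}) reads
\begin{equation}
-i\int_0^\infty e^{izt}A(t)\,dt
=\big(z-m-\lambda X+\lambda^2\Sigma(z)\big)^{-1},\label{res}
\end{equation}
with $\Sigma(z)=V^{+}(QHQ-z)^{-1}V=i\int_0^\infty e^{izt}K(t)\,dt$.

\subsection{CP and CPT symmetries of the complex.}

On ${\cal H}_{\parallel}$, CP acts as
\[
\sigma_\theta=\begin{pmatrix}0&e^{i\theta}\\e^{-i\theta}&0\end{pmatrix}
\]
for some phase $\theta$. A matrix $Z$ commutes with $\sigma_\theta$ if
and only if $Z_{11}=Z_{22}$ and $Z_{12}=e^{2i\theta}Z_{21}$. We say
that \emph{the complex conserves CP} if, for some $\theta$,
\begin{equation}
[\sigma_\theta,X]=0\quad\mbox{and}\quad[\sigma_\theta,K(t)]=0
\quad\mbox{for all }t.\label{CP}
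\end{equation}
Otherwise it \emph{violates CP}. The condition does not involve $m$ or
$\lambda$. Lemma~\ref{cp} will show that it means the existence of a
true symmetry on the states accessible from ${\cal H}_{\parallel}$. The
mere relation $[{\cal CP},H]\neq0$ could come from a choice of phase,
or from a sector not coupled to the mesons.

CPT invariance means that an antiunitary $\Theta$, with
$\Theta\ket1=-\ket2$ and $\Theta\ket2=-\ket1$, commutes with $H$. Then
$\Theta$ commutes with $P$ and with every real member of
(\ref{family}). The relation
$\langle\psi|\varphi\rangle=\langle\Theta\varphi|\Theta\psi\rangle$
gives
\begin{equation}
X_{11}=X_{22}=0,\qquad K_{11}=K_{22},\qquad B_{11}=B_{22},\qquad
w=w_{\rm o}.\label{CPT}
\end{equation}
CPT invariance is not assumed before Section 5.

\section{Analytic properties of the exact $\Hp$.}

\subsection{Dependence on time.}

Let $\cal F$ be the algebra of functions
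$f(t)=\int e^{-iEt}d\nu(E)$, where $\nu$ is a finite complex measure
supported in some half--line $[E_0,\infty)$. For real $m,\lambda$ it
contains the entries of $K$, $B$ and $\dot B$, and therefore also $w$
and $d$. The following consequence of a lower bound on the energy is
standard in decay theory (see \cite{fl} and references there).

\begin{lemma}\label{uniq}
If $f\in\cal F$ vanishes on a set of positive measure, then it vanishes
on the real axis, and so does its continuation to $\im t<0$.
\end{lemma}

\begin{proof}
The function $e^{iE_0t}f(t)$ is bounded and holomorphic for $\im t<0$,
and continuous up to the real axis. The boundary values of a nonzero
bounded holomorphic function in a disc, and hence in a half--plane, are
nonzero almost everywhere \cite[Theorem 17.18]{rudin}.
\end{proof}

Since $d(0)=1$, it follows that $\Hp(t)$ exists for almost every $t$.

\begin{lemma}\label{cp}
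For real $m$ and real $\lambda\neq0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta(t)=0$ on a set of positive measure;
\item[(ii)] some $\sigma_\theta$ commutes with $A(t)$ for all $t$;
\item[(iii)] the complex conserves CP;
\item[(iv)] some $\sigma_\theta$ extends to a unitary involution which
commutes with $U(t)$ on the closed span of the subspaces
$U(t){\cal H}_{\parallel}$, $t\in\mathbb R$.
\end{enumerate}
If they hold, then $w\equiv0$.
\end{lemma}

\begin{proof}
Assume (i). By Lemma~\ref{uniq}, $w=0$ for all real $t$, negative ones
included. By (\ref{parity}),
$\overline{w(-t)}=w_{\rm d}(t)-w_{\rm o}(t)$. Hence $w_{\rm d}$ and
$w_{\rm o}$ vanish separately, on the real axis and below it.
Holomorphic functions with zero Wronskian are linearly dependent, so
each of the pairs $B_{11},B_{22}$ and $B_{12},B_{21}$ is dependent. The
functions of the first pair equal 1 at $t=0$, so they coincide. Those
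of the second have the same supremum norm on $\mathbb R$, so they
differ by a constant phase. This is (ii). Conversely, (ii) gives
$w\equiv0$ by (\ref{wd}).

By (\ref{res}), $\sigma_\theta$ commutes with $A(t)$ for all $t\geq0$
exactly when it commutes with $X-\lambda\Sigma(z)$ for all $\im z>0$.
Since $\Sigma(iy)\to0$ as $y\to\infty$, this means that it commutes
with $X$ and with $K(t)$, $t\geq0$. Negative times follow by taking
adjoints. Thus (ii) and (iii) are equivalent.

Finally, for $\psi,\varphi\in{\cal H}_{\parallel}$ we have
$\langle U(t)\psi|U(t')\varphi\rangle=\langle\psi|A(t'-t)\varphi\rangle$.
Under (ii) the map
$\sum U(t_j)\psi_j\mapsto\sum U(t_j)\sigma_\theta\psi_j$ therefore
preserves scalar products, and it extends to the involution of (iv).
Conversely, such an involution commutes with $P$, which gives (ii).
\end{proof}

In particular, the complex violates CP as soon as
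$|A_{12}(t)|\neq|A_{21}(t)|$ at one instant. Lemma~\ref{uniq} cannot be
applied to $\re\Delta$, because $\cal F$ is not closed under complex
conjugation. For this reason we turn to the variable $m$.

\subsection{Dependence on the bare mass.}

Here $\lambda$ is real and fixed. We absorb it into $X$ and $V$, and
write $\Delta(t,m)$.

\begin{lemma}\label{mass}
Let $t>0$ be fixed.
\begin{enumerate}
\item[(i)] If $|m|\to\infty$ with $\im m\geq0$, then
$B(t)\to e^{-iXt}$, $d\to1$ and $\Delta(t,m)\to X_{11}-X_{22}$.
\item[(ii)] There is a function $\Delta_\infty(y)$, independent of $t$,
such that $\Delta(t,iy)=\Delta_\infty(y)+O(e^{-yt})$ as $y\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\|V\|\leq\kappa$, so that $\|K\|\leq\kappa^2$.

(i) For $\im m\geq0$ we have $\|k\|\leq\kappa^2$ on $[0,t]$. Gronwall's
inequality then bounds $B$ and $\dot B$ on $[0,t]$, uniformly in $m$.
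Put $J(s)=\int_0^se^{imu}K(u)\,du$. In the limit considered, $J\to0$
uniformly on $[0,t]$. For continuously differentiable $K$ this follows
by partial integration, and for continuous $K$ by uniform
approximation. Hence $k*B=J+J*\dot B\to0$ uniformly. By (\ref{KR}),
$B\to e^{-iXt}$ and $i\dot BB^{-1}\to X$.

(ii) We use the fixed--point equation for a stationary generator known
from the theory of open systems \cite{nbw,brandner}. Let $m=iy$,
$\ell=\|X\|+\kappa$ and $y\geq\ell+2\kappa$. The map
\[
L\longmapsto X-i\int_0^\infty k(u)\,e^{iLu}\,du
\]
sends the ball $\|L\|\leq\ell$ into itself, because the integral has
norm at most $\kappa^2/(y-\ell)\leq\kappa/2$. Its Lipschitz constant is
at most $\kappa^2/(y-\ell)^2\leq1/4$. Let $L=L(y)$ be its fixed point,
and put
\[
N(u)=\int_u^\infty k(s)\,e^{iL(s-u)}ds,\qquad Y=\dot B+iLB .
\]
Then $L=X-iN(0)$, $\dot N=-k-iNL$ and $\|N(u)\|\leq\kappa e^{-yu}$.
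Moreover
\[
\frac{\partial}{\partial u}\big[N(u)B(t-u)\big]
=-k(u)B(t-u)-N(u)Y(t-u).
\]
Integration over $[0,t]$ gives $k*B=N(0)B-N-N*Y$, and (\ref{KR})
becomes $Y=N+N*Y$. Gronwall's inequality for $e^{yt}\|Y(t)\|$ yields
$\|Y(t)\|\leq\kappa e^{(\kappa-y)t}$. Now
$i\dot BB^{-1}=L+iYB^{-1}$, and $B(t)^{-1}$ is bounded for large $y$ by
(i). So (ii) holds with $\Delta_\infty=L_{11}-L_{22}$.
\end{proof}

\section{CP violation and the difference of masses.}

If the complex conserves CP, then $h_{11}\equiv h_{22}$ for all real
$m,\lambda$. The opposite case is described by our main result. An
inequality such as $\re\Delta(t)\neq0$ is understood to include the
existence of $\Hp(t)$.

\begin{theorem}\label{main}
Let the complex violate CP, and let $m,\lambda$ be real.
\begin{enumerate}
\item[(a)] For every $m$ and every $\lambda\neq0$, one has
$\Delta(t)\neq0$ for almost every $t>0$.
\item[(b)] For every $\lambda\neq0$ there is an at most countable set
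${\cal M}\subset\mathbb R$ such that, for $m\notin\cal M$,
\[
\re h_{11}(t)\neq\re h_{22}(t)\quad\mbox{for almost every }t>0 .
\]
\item[(c)] For every $t>0$, one has $\re h_{11}(t)\neq\re h_{22}(t)$ on
an open set of full measure in the $(m,\lambda)$ plane.
\end{enumerate}
If $H_{11}=H_{22}$, and in particular if CPT holds, then (b) and (c)
are also true for the imaginary parts.
\end{theorem}

\begin{proof}
Part (a) is contained in Lemma~\ref{cp}. To treat real and imaginary
parts together, let $\omega=1$, or let $\omega=i$ and $X_{11}=X_{22}$.
The number $\Delta(0)=\lambda(X_{11}-X_{22})$ is real, so in both cases
\begin{equation}
\re\big(\omega\Delta(0)\big)=0\quad\Longrightarrow\quad\Delta(0)=0 .
\label{zero}
\end{equation}
Put
\begin{equation}
g=\re(\omega\,w\,\overline d\,).\label{g}
\end{equation}
This function is continuous, and real--analytic in $(m,\lambda)$ at
fixed $t$. It is nonzero exactly where $\Hp$ exists and
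$\re(\omega\Delta)\neq0$.

\medskip\noindent\emph{Proof of (b).} Fix $\lambda\neq0$ and define
\[
S=\{t>0:\ g(t,m)=0\mbox{ for all real }m\},
\]
a closed subset of $(0,\infty)$. We first show that $S$ has measure
zero.

Let $t\in S$. By Lemma~\ref{mass}(i), $d(t,\cdot)\not\equiv0$, so
$f(m)=\omega\Delta(t,m)$ is meromorphic in the plane. It is purely
imaginary on the real axis away from its poles. Therefore
$f(\overline m)=-\overline{f(m)}$. By Lemma~\ref{mass}(i), $f$ is
bounded for large $|m|$ in the closed upper half--plane. By reflection
it is bounded near infinity in all directions. Hence
\emph{$\Delta(t,\cdot)$ is a rational function}.

If $t_1<t_2$ both lie in $S$, the rational function
$\Delta(t_1,\cdot)-\Delta(t_2,\cdot)$ is $O(e^{-yt_1})$ at $m=iy$, by
Lemma~\ref{mass}(ii). So it is zero. Thus a single rational function
$R$ satisfies
\begin{equation}
w(t,m)=R(m)\,d(t,m)\qquad\mbox{for all }t\in S.\label{rat}
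\end{equation}

Suppose that $S$ has positive measure, and fix a real $m$ which is not
a pole of $R$. Both sides of (\ref{rat}) belong to $\cal F$. By
Lemma~\ref{uniq}, the equation holds for all $t$. At $t=0$ it gives
$R(m)=\Delta(0)$. Since $\re(\omega R(m))=0$, (\ref{zero}) gives
$R(m)=0$. Then $w(\cdot,m)\equiv0$, contrary to (a). So $S$ has measure
zero.

Let $Z_m=\{t>0:g(t,m)=0\}$, and let $\cal M$ be the set of those $m$
for which $Z_m$ has positive measure. Suppose $\cal M$ is uncountable.
Then for some integer $n$ there are infinitely many distinct
$m_j\in[-n,n]$ such that $Z_{m_j}\cap(0,n]$ has measure at least $1/n$.
The times lying in infinitely many of these sets form a set of measure
at least $1/n$. For each such $t$ the zeros of the analytic function
$g(t,\cdot)$ accumulate in $[-n,n]$, so $t\in S$. This contradiction
proves (b).

\medskip\noindent\emph{Proof of (c).} Fix $t>0$. The zero set of a
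nonzero real--analytic function on $\mathbb R^2$ is closed and has
measure zero. So it is enough to show that $g\not\equiv0$. Write
$w=\sum_{n\geq1}\lambda^nw_n(m)$. Since $d=1+O(\lambda)$, it is enough
to find the first nonzero $w_n$ and to check that
$\re(\omega w_n)\not\equiv0$ on the real axis.

We have $w_1=X_{11}-X_{22}$. If this is nonzero, then $\omega=1$ and we
are done. Otherwise $X$ is off--diagonal and $X^2$ is a multiple of the
unit matrix. Put $F(m)=\int_0^te^{imu}K(u)\,du$, and let a prime denote
$d/dm$. Iteration of (\ref{KR}) gives
\begin{align*}
B&=1-i\lambda Xt-\lambda^2\big(\tfrac12X^2t^2+tF+iF'\big)+O(\lambda^3),\\
\dot B&=-i\lambda X-\lambda^2(X^2t+F)+O(\lambda^3).
\end{align*}
Hence $w_2=-i(F_{11}-F_{22})$. If $w_2\equiv0$, then $K_{11}=K_{22}$ on
$[0,t]$, and so everywhere by Lemma~\ref{uniq}. In that case
(\ref{res}) gives $B_{11}=B_{22}$, so $w=w_{\rm o}$. The next
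coefficient which can be nonzero is
\begin{align*}
w_3&=i(X_{12}F_{21}'-X_{21}F_{12}')&&\mbox{if }X\neq0,\\
w_4&=F_{12}F_{21}'-F_{12}'F_{21}&&\mbox{if }X=0 .
\end{align*}
In the first case $w_3\equiv0$ would give $X_{12}K_{21}=X_{21}K_{12}$
on $[0,t]$. In the second case $w_4\equiv0$ would make $K_{12}$ and
$K_{21}$ linearly dependent on $[0,t]$. By Lemma~\ref{uniq} either
relation would hold on all of $\mathbb R$. As $|X_{12}|=|X_{21}|$ and
$\sup|K_{12}|=\sup|K_{21}|$, we would obtain (\ref{CP}), which is
excluded.

So the first nonzero coefficient is one of $w_2,w_3,w_4$. It is entire.
By the argument used above for $J$, it tends to zero as $|m|\to\infty$
with $\im m\geq0$. If $\omega w_n$ were imaginary on the real axis,
reflection and Liouville's theorem would give $w_n\equiv0$. Hence
$\re(\omega w_n)\not\equiv0$.
\end{proof}

The lower bound on $H$ is essential. Take $X=0$, let $QHQ$ be
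multiplication by $E$ in $L^2(\mathbb R;\mathbb C^2)$, and let
$V=\rho(E)^{1/2}$ with
\[
\rho(E)=\frac{1-\cos E}{E^2}\,\big(2+\sigma_x+\sigma_y\cos TE\big),
\qquad T>2 .
\]
Here $\sigma_x,\sigma_y$ are Pauli matrices. The Fourier transform of
the scalar prefactor is supported in $[-1,1]$. So $K(t)$ commutes with
$\sigma_x$ for $0\leq t\leq T-1$, and $w=0$ on this interval for all
$m,\lambda$. Nevertheless (\ref{CP}) fails, because $K(0)$ and $K(T)$
do not commute.

\section{The case of CPT--invariant systems.}

In this Section (\ref{CPT}) holds and $\lambda=1$.

\subsection{The exceptional value of the bare mass.}

Suppose that $V\ket1$ and $V\ket2$ lie in the domain of $e^{\tau QHQ}$
for some $\tau>0$. This covers every bounded $H$, and Friedrichs--Lee
models with exponentially decreasing form factors. Define
\[
c_1=H_{12},\qquad c_n=\bra1V^{+}(QHQ)^{n-2}V\ket2\quad(n\geq2).
\]
The kernel $K$ is now analytic on the real axis. Therefore (\ref{CP})
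says that all $c_n$ lie on one line $e^{i\theta}\mathbb R$. If CP is
violated, let $p$ be the first index with $c_p\neq0$, and let $q>p$ be
the first index with
\[
{\cal I}\stackrel{\rm def}{=}\im(\overline{c_p}\,c_q)\neq0 .
\]

\begin{theorem}\label{one}
Under these assumptions there is a real number $m_*$, independent of
$m$, such that as $t\to0$
\begin{equation}
\Delta(t)=\frac{2(q-p)\,{\cal I}}{p!\,q!}(-i)^{p+q}\,t^{p+q-1}
\Big[1+\frac{2i\,pq\,(m-m_*)}{(p+1)(q+1)}\,t+O(t^2)\Big].\label{short}
\end{equation}
For every $m\neq m_*$, both $\re\Delta(t)$ and $\im\Delta(t)$ are
nonzero for all $t>0$ outside a set with no finite accumulation point.
In particular, $\cal M$ has at most one element. For $p=1$, $q=2$ one
has $m_*=\im(\overline{c_1}c_3)/\im(\overline{c_1}c_2)$.
\end{theorem}

\begin{proof}
The expansion and the value of $m_*$ are derived in Appendix A. For
$m\neq m_*$, one of the two displayed terms is real and the other is
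imaginary, and both are nonzero. Hence the function (\ref{g}) is not
identically zero in $t$, for $\omega=1$ and for $\omega=i$. The kernel
$K$ is holomorphic for $\im t<2\tau$. So is $B$, as one sees by
iterating (\ref{KR}) along the segment from $0$ to $t$. Thus $g$ is
real--analytic in $t$, and its zeros are isolated.
\end{proof}

\subsection{A system with CP violation and equal masses.}

Let $\dim{\cal H}=3$ and
\begin{equation}
H=\begin{pmatrix}m&i\mu&v\\-i\mu&m&v\\v&v&0\end{pmatrix},
\qquad\mu,v>0,\quad\mu^2>2v^2 .\label{ex}
\end{equation}
This $H$ commutes with the antiunitary $\Theta$ of Section 2.2,
extended by $\Theta\ket3=-\ket3$. Also $[P,H]\neq0$. Here $c_1=i\mu$,
$c_2=v^2$ and $c_3=0$. So CP is violated, and $m_*=0$.

Take $m=0$. Then $H^3=\Omega^2H$ with $\Omega^2=\mu^2+2v^2$, so
\[
U(t)=1-iH\,\frac{\sin\Omega t}{\Omega}
-H^2\,\frac{1-\cos\Omega t}{\Omega^2}.
\]
This gives
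\[
A_{12(21)}=+(-)\frac{\mu\sin\Omega t}{\Omega}
-\frac{v^2(1-\cos\Omega t)}{\Omega^2},\qquad
d=\frac{\mu^2+2v^2\cos\Omega t}{\Omega^2}>0 .
\]
The CP violation shows in the transition probabilities, since
$|A_{12}|\neq|A_{21}|$ whenever $\sin\Omega t\neq0$. Yet (\ref{wd})
gives
\begin{equation}
\Delta(t)=-2i\,\frac{\mu v^2(1-\cos\Omega t)}{\mu^2+2v^2\cos\Omega t}.
\label{exD}
\end{equation}
Thus \emph{$\re h_{11}(t)=\re h_{22}(t)$ for all $t$}, and $\cal M$ is
not empty. The full difference $\Delta$ vanishes at $t=2\pi n/\Omega$.

Now take $m\neq0$ small. Unitarity of $U$ gives $|d|=|U_{33}|$. At
$m=0$ the state $\ket3$ has weight $\mu^2/\Omega^2>1/2$ in the
eigenvector of the simple eigenvalue $0$. This weight stays above $1/2$
for small $m$, so $d$ never vanishes. By (\ref{parity}) and
(\ref{CPT}), the function $g=|d|^2\re\Delta$ is odd in $t$. It is thus
a finite sum of sines, and it is nonzero by Theorem~\ref{one}. Hence
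$g$ has time average zero, while $g^2$ has a positive average. If $g$
kept one sign for large $t$, the inequality $g^2\leq|g|\sup|g|$ would
contradict this. So \emph{$\re\Delta$ changes sign infinitely often for
every small $m\neq0$}. Consequently ``almost every $t$'' in
Theorem~\ref{main}(b) cannot be replaced by ``every $t$''.

Both phenomena also occur for states that decay completely. In
$\mathbb C^3\otimes L^2(0,\infty)$ take the Hamiltonian
$H\otimes1+1\otimes E$ and the states
$\ket j\otimes\sqrt a\,e^{-aE/2}$, where $a>0$ and $j=1,2$. Let CPT act
as $\Theta$ combined with complex conjugation in $L^2(0,\infty)$. The
spectrum is absolutely continuous and bounded from below, and the
amplitude matrix is
\[
\frac{a}{a+it}\,A(t)\longrightarrow0\qquad(t\to\infty).
\]
The scalar factor adds a multiple of the unit matrix to $\Hp(t)$. It
changes neither $\Delta(t)$ nor $A_{12}/A_{21}$.

\subsection{The region of exponential decay.}

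Let $m$ be real and put $\phi(t)=(1+\Lambda t)^{-3/2}$. Assume that for
some $\gamma,\Lambda>0$ there are matrix functions $k_0=k$, $k_1$,
$k_2$ on $[0,\infty)$ such that
\begin{equation}
\dot k_1=-k_0,\quad\dot k_2=-k_1,\quad
\|k_j(t)\|\leq\gamma\Lambda^{1-j}\phi(t),\quad\|X\|\leq\gamma .
\label{weak}
\end{equation}
Here $\gamma$ sets the scale of the widths and $1/\Lambda$ is the
memory time.

These conditions allow $S$--wave thresholds. To see this, let
$K(t)=\int e^{-iEt}\rho(E)\,dE$ with $\rho$ of compact support. Let
$\rho$ be smooth apart from finitely many terms of the form
$(E-E_a)_+^{\alpha}$ times a smooth function, with $\alpha\geq1/2$ and
$E_a\neq m$. Split $\rho$ into a smooth part supported near $m$ and a
part vanishing near $m$. The first gives a rapidly decreasing kernel,
which we integrate from $t$ to $\infty$. For the second, $k_j$ is
obtained by dividing $\rho$ by $[i(E-m)]^j$, and it is $O(t^{-3/2})$.

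\begin{theorem}\label{size}
Assume (\ref{weak}) and put $\epsilon=\gamma/\Lambda$. For each $T>0$
there are $\epsilon_T>0$ and $C_T$, depending only on $T$, such that for
$\epsilon\leq\epsilon_T$ and $0\leq t\leq T/\gamma$ the operator
$\Hp(t)$ exists and
\begin{equation}
|\Delta(t)-\Delta_0|\leq C_T\,\gamma\,\big(\phi(t)+\epsilon^2\big),
\qquad
\Delta_0=h_{12}^{LOY}\Sigma_{21}'(m)-h_{21}^{LOY}\Sigma_{12}'(m).
\label{plateau}
\end{equation}
Here $H_{LOY}=PHP-\Sigma(m)$, and $\Sigma(m)$, $\Sigma'(m)$ are taken
from the upper half--plane.
\end{theorem}

The proof is given in Appendix B. The natural scale of $\Delta_0$ is
$\gamma\epsilon$. At times comparable with $1/\gamma$ the error is only
$O(\gamma\epsilon^{3/2})$. If $\rho$ is smooth near $m$, write
$H_{LOY}=M-\frac i2\Gamma$ with $M,\Gamma$ hermitian. Then
\begin{equation}
\re\Delta_0=\im\big(\overline{M_{12}}\,\Gamma_{12}'
+\overline{\Gamma_{12}}\,M_{12}'\big),\label{reD}
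\end{equation}
where the primes refer to the argument of $\Sigma$.

\section{Discussion.}

Theorem~\ref{main} and the example (\ref{ex}) may be summarized as
follows.

\medskip\noindent{\it Conclusions}:\\
a) The equality $h_{11}(t)=h_{22}(t)$ holds on a set of times of
positive measure if and only if the complex conserves CP.\\
b) Outside a countable set of bare masses, the same is true of the
equality $\re h_{11}(t)=\re h_{22}(t)$. Under CPT it is also true of
the equality of the widths.\\
c) CPT invariance and CP violation alone do not imply
$\re h_{11}(t)\neq\re h_{22}(t)$ at even one instant.
\medskip

Conclusion a) extends the criterion of \cite{u02} to systems without
CPT symmetry, and to arbitrarily short time intervals. For $H$ bounded
from below it excludes the compensation of CP and CPT violation left
open in \cite{u07}. Conclusion c) disproves Conclusions 1.a) and 1.b)
of \cite{u98} and Conclusion 1 of \cite{u02b}. Conclusion b) takes
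their place. It shows that equal masses in the exact $\Hp$ are not a
sign of CPT violation. For nonexceptional $m$ they imply CP symmetry,
and with it the relation $A_{11}=A_{22}$ which CPT requires.

The approximate formula for $\Delta$ in \cite{u98,u02c} has $H_{12}$
and $H_{21}$ where (\ref{plateau}) has the full LOY elements. It
therefore gives zero when there are no first order $|\Delta S|=2$
transitions, whereas $\re\Delta_0$ need not vanish in that case. For
example, take $X=0$ and
$\rho=\lambda^2(\rho_0+\rho_x\sigma_x+\rho_y\sigma_y)\geq0$, smooth and
of compact support. Let $\rho_x(m)=0\neq\rho_x'(m)$, and let
$\rho_y\geq0$ be nonzero and supported above $m$. Then (\ref{reD})
equals $-\Gamma_{12}'\im M_{12}$, a nonzero multiple of $\lambda^4$.
The error in (\ref{plateau}) is $O(\lambda^5)$ on any window
$T_1\leq\lambda^2t\leq T_2$ with $T_1>0$. For small $\lambda$ the
masses thus differ at every instant of this window.

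A related splitting of the $K_L$ and $K_S$ mixing parameters was
obtained from the poles of the propagator by Machet, Novikov and
Vysotsky \cite{mnv}. Corrections to the weak coupling generator of a
multilevel system were derived by Teretenkov \cite{ter}. What
Theorem~\ref{size} adds is a bound for the exact $\Delta(t)$ which is
uniform from $t=0$ to several lifetimes and allows square--root
thresholds.

For a rough orientation, take the kaon values used in \cite{u98},
$\gamma\sim7.4\times10^{-12}$~MeV and $\Lambda\sim200$~MeV. Then
$\gamma\epsilon\sim3\times10^{-25}$~MeV, about nine orders of magnitude
below the experimental limit quoted there. This is only an estimate of
scale, since the constants in (\ref{weak}) have not been determined for
real kaons.

We do not know whether $\cal M$ can have more than one element when the
hypotheses of Theorem~\ref{one} are dropped.

\section*{Appendix A.}

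Here we derive (\ref{short}). Rephasing $\ket1$ and $\ket2$ by opposite
phases changes neither $\Delta$ nor $\cal I$. So we may take $c_p$
real, and then $c_n$ is real for $n<q$. Put $z=-it$, $C_1=X$ and
$C_n=V^{+}(QHQ-m)^{n-2}V$ for $n\geq2$. Inserting
$B=\sum_nG_nz^n/n!$ into (\ref{KR}) gives $G_0=1$ and
$G_n=\sum_{j=1}^nC_jG_{n-j}$. Thus $G_n$ is the sum of all ordered
products $C_{j_1}\cdots C_{j_r}$ with $j_1+\dots+j_r=n$.

Each $C_n$ is hermitian with equal diagonal elements. It is a multiple
of the unit matrix for $n<p$, and it is real for $n<q$. Furthermore
\[
(C_{n+1})_{12}=c_{n+1}-(n-1)m\,c_n
+(\mbox{a real combination of the }c_j\mbox{ with }j<n).
\]
Let $s_n=(G_n)_{12}$, so that $(G_n)_{21}=\overline{s_n}$. Then $s_n=0$
for $n<p$ and $\im s_n=0$ for $n<q$. At the next orders,
\begin{align*}
s_p&=c_p,& s_{p+1}&=c_{p+1}-(p-1)m\,c_p,\\
\im s_q&=\im c_q,&\im s_{q+1}&=\im c_{q+1}-(q-1)m\im c_q .
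\end{align*}
The products of $C_1$ and $C_p$ do not contribute to $s_{p+1}$, because
$C_1=0$ if $p>1$ and $C_1^2$ is diagonal if $p=1$. The products of
$C_1$ and $C_q$ do not contribute to $\im s_{q+1}$, because
$(C_1C_q+C_qC_1)_{12}=2c_1(C_q)_{11}$ is real.

Since $i\partial_t=\partial_z$, we have
\[
w=B_{12}\,\partial_zB_{21}-B_{21}\,\partial_zB_{12}
=-2i\sum_{j<l}\frac{l-j}{j!\,l!}\,\im(\overline{s_j}s_l)\,z^{j+l-1}.
\]
Only terms with $j\geq p$ and $l\geq q$ survive. The lowest order comes
from $(j,l)=(p,q)$. The next comes from $(p,q+1)$ and, if $p+1<q$, from
$(p+1,q)$. Hence
\[
w=-2i\,\frac{(q-p)\,{\cal I}}{p!\,q!}\,z^{p+q-1}
\big[1+(\beta_0-\beta m)z+O(z^2)\big],
\]
where $\beta_0$ is real and independent of $m$, and
\[
\beta=\frac1{q-p}\Big[\frac{(q-p-1)(p-1)}{p+1}
+\frac{(q-p+1)(q-1)}{q+1}\Big]=\frac{2pq}{(p+1)(q+1)} .
\]
As $X$ is traceless, $d=1+O(t^2)$. This proves (\ref{short}) with
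$m_*=\beta_0/\beta$. For $p=1$, $q=2$ one has $\beta=\frac23$ and
$\beta_0=\frac23\im(\overline{c_1}c_3)/{\cal I}$.

\section*{Appendix B.}

Here we prove Theorem~\ref{size}. Partial integration gives
\[
\Sigma(m+iy)=ik_1(0)-iy\int_0^\infty e^{-yu}k_1(u)\,du .
\]
So $\Sigma(m)=ik_1(0)$, and the difference quotient tends to
$\Sigma'(m)=-k_2(0)$. Put $L=H_{LOY}-m=X-ik_1(0)$, so that
$\|L\|\leq2\gamma$. The matrices $k_1$ and $k_2$ vanish at infinity,
and so they inherit equal diagonal elements from $k_0$. Hence $L$ and
$\Sigma'(m)$ have equal diagonal elements too.

Let $\epsilon\leq1/24$ and $\psi=\phi+\epsilon$. We have
$\int_0^\infty\phi=2/\Lambda$. Splitting the convolution at $t/2$ gives
$\phi*\phi\leq4\phi(t/2)/\Lambda\leq12\phi/\Lambda$. Therefore
\[
\phi*\psi\leq12\psi/\Lambda .\tag{B1}
\]
Partial integration in (\ref{KR}) gives
\[
\dot B=-iLB+k_1+k_1*\dot B .\tag{B2}
\]
Now $\|B\|\leq1$ and $\int_0^\infty\|k_1\|\leq2\epsilon$. Taking
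suprema over finite intervals in (B2), we get $\|\dot B\|\leq6\gamma$.

By (\ref{KR}), $B$ is twice continuously differentiable, and
$\dot B(0)=-iX$. Differentiating (B2), we obtain
\[
\ddot B=-iL\dot B-k_0+k_1\dot B(0)+k_1*\ddot B .
\]
The first three terms have total norm at most
$13\gamma^2+\gamma\Lambda\phi\leq13\gamma\Lambda\psi$. By (B1), the
supremum $s$ of $\|\ddot B\|/\psi$ over any interval $[0,t]$ satisfies
$s\leq13\gamma\Lambda+12\epsilon s$. Hence
$\|\ddot B\|\leq26\gamma\Lambda\psi$.

A second partial integration gives
$k_1*\dot B=k_2(0)\dot B-k_2\dot B(0)-k_2*\ddot B$. So (B2) becomes
\[
\big(1+\Sigma'(m)\big)\dot B=-iLB+r,\qquad
r=k_1-k_2\dot B(0)-k_2*\ddot B .\tag{B3}
\]
From $\|k_2\|\leq\epsilon\phi$ and (B1),
\[
\|r\|\leq(1+\epsilon)\gamma\phi+312\,\epsilon\gamma\psi
\leq312\,\gamma(\phi+\epsilon^2).
\]

For $t\leq T/\gamma$, Duhamel's formula applied to (B2) gives
\[
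\|B(t)-e^{-iLt}\|\leq e^{2T}(2+12T)\,\epsilon .
\]
Since $\|e^{iLt}\|\leq e^{2T}$, there is an $\epsilon_T$ such that for
$\epsilon\leq\epsilon_T$ the matrix $B(t)$ is invertible, with
$\|B(t)^{-1}\|\leq2e^{2T}$. Using $\|\Sigma'(m)\|\leq\epsilon$ in (B3),
we find
\[
\big\|\,i\dot BB^{-1}-L+\Sigma'(m)L\,\big\|
\leq\tfrac12C_T\,\gamma(\phi+\epsilon^2)
\]
with a suitable $C_T$. The diagonal elements of $L-\Sigma'(m)L$ differ
by $L_{12}\Sigma'_{21}-L_{21}\Sigma'_{12}=\Delta_0$. This proves
(\ref{plateau}).

\end{document}
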